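# The Torelli problem for double covers with two or four branch points

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

**(0.1).** In this paper we determine, in large genus, where the Prym map for ramified double covers can fail to be injective. Let $\mathcal P_{g,r}$ be the map which sends a double cover $\pi:\tilde C\to C$ of a smooth complex curve of genus $g$, with branch divisor $B$ of degree $r>0$, to its polarized Prym variety.

For $r\ge6$ this map is injective, by theorems of Ikeda [Ik] and Naranjo–Ortega [NO2]. For $r=2,4$ it was known to be generically injective in genus $g\ge5$ (see [NR], [MP], [NO1]), but it is not injective. Covers of hyperelliptic curves give fibres of positive dimension [NO2, Theorem 1.2]. If $r=4$ and $B$ moves in a pencil, the tetragonal construction gives in general two more covers with the same Prym variety [NR, §9]. The ramified analogue of Donagi's conjecture [Do] asks whether hyperelliptic curves and tetragonal pencils account for every failure.

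**(0.2).** In section 6 we show that they do (see Theorem 6.1):

*Let $r\in\{2,4\}$ and $g\ge13$. Suppose that $C$ is not hyperelliptic and that $B$ is not contained in a divisor of a $g^1_4$. Then $\pi$ is the only point in its fibre of $\mathcal P_{g,r}$.*

Nothing is assumed about the competing cover. We also treat the case where $B$ does lie in a divisor of a $g^1_4$. Outside an explicit list of special cases, the fibre then has at most three points, related by the tetragonal construction (see Theorem 6.2). The cases which remain open are listed in (6.3).

**(0.3).** In section 2 we attach to the Prym variety a Pfaffian divisor $\Xi$, using Mumford's isotropic subspaces [M1]. For $r=2$ it is the theta divisor. For $r=4$ it is the total space of a canonical pencil on an isogenous abelian variety. Its singularities are stable or exceptional, as in [M2].

In section 3 we recover the cover from the stable singularities. The idea of using the translates of the theta divisor which contain them is due to Welters [W2], who carried it out for general étale covers; see also [LN] for theta-duality on Prym varieties. We replace the generality assumption by a vanishing theorem (Proposition 3.2). The complexes in its proof are parts of the resolution of Józefiak and Pragacz [JP].

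Sections 4 and 5 deal with the exceptional singularities. The closest model for this part is Debarre's study of étale covers of tetragonal curves [De].

## 1. Preliminaries

**(1.1).** *Notation.*

Throughout, $r\in\{2,4\}$ and $g\ge8-r$. We write $B=\sum b_i$ and $R=\sum q_i$ for the branch and ramification divisors, $\sigma$ for the involution, and $K=K_C$. The anti-invariant holomorphic forms on $\tilde C$ are the sections of $K+\eta$, where $2\eta\sim B$.

The Prym variety $P=\ker \mathrm{Nm}$ has dimension $p=g-1+r/2$. The polarization $\Theta$ induced from $J\tilde C$ has $h^0(\Theta)=2^g$ (see [M2]). Primes always refer to a second cover $\pi'$ with the same $g$ and $r$.

**(1.2).** *Special linear series.*

**(1.2.1).** Suppose that $C$ has maps of degrees $d_1,d_2$ onto curves of genera $g_1,g_2$, which do not factor through a common map of degree $>1$. The Castelnuovo–Severi inequality states that
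$$g\le d_1g_1+d_2g_2+(d_1-1)(d_2-1).$$

We say that $C$ has *property* (M) if $g\ge7$ and $C$ is not hyperelliptic, trigonal or bielliptic. Such a curve has Clifford index at least 2. By the Martens–Mumford theorem [ACGH, IV.5], it satisfies $\dim W^1_d\le d-4$ for $d\le g-2$. In particular $W^1_4$ and $W^2_6$ are finite.

**(1.2.2) Lemma** (classical). *If $C$ has property (M) and $g\ge11$, then $C$ has no $g^2_6$, no $g^3_8$, at most one $g^1_4$, and finitely many base point free $g^1_5$'s.*

**Proof.** A birational $g^2_6$ or $g^3_8$ gives $g\le10$ by Castelnuovo's bound, and a non-birational one contradicts (M). The $g^1_4$ is unique by Castelnuovo–Severi.

Suppose that $M_1,M_2,\dots$ are distinct base point free $g^1_5$'s. Any two of them map $C$ birationally into $\mathbf P^1\times\mathbf P^1$. So a general divisor of $|M_k|$ imposes at least $\min(k,5)$ conditions on $M_1+\dots+M_k$. Hence $h^0(M_1+\dots+M_k)\ge5k-9$, and Riemann–Roch for large $k$ gives $g\le10$. **q.e.d.**

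**(1.3).** *Abel–Prym curves.*

An *Abel–Prym curve* of $\pi$ is a map $\gamma$ from $\tilde C$ to an abelian variety, such that $\gamma\sigma=-\gamma$ and $\gamma^*$ identifies the holomorphic 1-forms with $H^0(K+\eta)$. An example is $x\mapsto x-\sigma x\in P$.

**(1.3.1) Lemma.** *Let $\gamma$ be an Abel–Prym curve.*

*(a) If $C$ is not hyperelliptic, then $\gamma$ is birational onto its image, and the Gauss map of the image is birationally equivalent to $\pi$.*

*(b) If $\gamma(\tilde C)+\gamma(\tilde C)\subset\Gamma_1+\Gamma_2$ for irreducible curves $\Gamma_i$, then $\Gamma_1$ is a translate of $\gamma(\tilde C)$.*

**Proof.** (a) The Gauss map of $\gamma$ is $\pi$ followed by the map $C\to\mathbf P^{p-1}$ given by $|K+\eta|$. Since $\deg(K+\eta)<2p$, the latter map is birational onto its image, or else a double cover of a rational normal curve. The second case is excluded. As $\gamma$ is not $\sigma$-invariant, it is birational onto its image.

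(b) Two general tangent lines of a nondegenerate curve in $\mathbf P^{p-1}$ are skew, because $p\ge4$. So $\dot\gamma(x),\ddot\gamma(x),\dot\gamma(y),\ddot\gamma(y)$ are independent for general $x,y$. Near a general point write $\gamma(x)+\gamma(y)=\delta_1(s)+\delta_2(t)$, where $\delta_i$ parametrizes $\Gamma_i$. Applying $\partial_s\partial_t$ gives $x_sx_t=y_sy_t=0$. Hence, up to order, $x=x(s)$ and $y=y(t)$. **q.e.d.**

**(1.4).** *Tetragonal transforms* (see [Do], [NR]).

Let $M$ be a base point free $g^1_4$ with a divisor containing $B$. Then the monodromy of $\tilde C\to\mathbf P^1$ lies in the Weyl group $W(D_4)$. So the curve
$$\Gamma=\{D\in\tilde C^{(4)}:\mathrm{Nm}\,D\in|M|\}$$
is a union of two $\sigma$-invariant halves $\Gamma^\pm$, each of degree 8 over $\mathbf P^1$. A *tetragonal transform* of $\pi$ is the quotient map by $\sigma$ of the normalization of a $\sigma$-invariant component of $\Gamma$.

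The group $W(D_4)$ permutes the eight sheets of each of $\tilde C,\Gamma^+,\Gamma^-$. In all three cases the anti-invariant part of the permutation representation is the reflection representation. This local system determines the anti-invariant part of $H^1(\,\cdot\,,\mathbf Q)$ of the normalization. Hence *this part has dimension $2p$ for each half.*

## 2. The divisor $\Xi$

**(2.1).** *Framed line bundles.*

A *framed bundle* is a line bundle $L$ on $\tilde C$ with an isomorphism $\mathrm{Nm}\,L\cong K+B$ and trivializations $L|_{q_i}\cong\mathbf C$, such that $\mathrm{Res}_{b_i}(s\cdot\sigma s)=s(q_i)^2$ for all local sections $s$.

The framed bundles form an étale cover $\mathcal A$ of $\mathrm{Nm}^{-1}(K+B)$, of degree $2^{r-1}$. The Poincaré bundle normalized along $q_1$ pulls back to a universal framed bundle $\mathcal L$ on $\tilde C\times\mathcal A$. Note that $\chi(L)=r/2$.

Give $\mathbf C^r$ the form $\sum z_i^2$. Let $\Lambda$ be one of the two families of its Lagrangian (maximal isotropic) subspaces. It is a point for $r=2$, and $\mathbf P^1$ for $r=4$. For $\lambda\in\Lambda$ put
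$$H^0(L)_\lambda=\{s\in H^0(L):s|_R\in\lambda\},\qquad h(L,\lambda)=\dim H^0(L)_\lambda .$$

For $x\notin R$, the *elementary transform* $L(\sigma x-x)$ inherits a framing. This operation changes $h$ by at most one. The composite of two elementary transforms is a translation of each component of $\mathcal A$, since it can be deformed to the identity.

**(2.1.1) Lemma** (compare [M1]). *If some $s\in H^0(L)_\lambda$ does not vanish at $x\notin R$, then $h(L(\sigma x-x),\lambda)=h(L,\lambda)-1$.*

**Proof.** Let $t\in H^0(L(\sigma x-x))_\lambda$. The form $s\,\sigma t+t\,\sigma s$ on $C$ has total residue zero along $B$. Its only other possible pole is a simple one at $\pi(x)$. By the residue theorem this pole is absent, so $t$ has no pole at $\sigma x$. Thus the new space consists of the sections in $H^0(L)_\lambda$ which vanish at $x$. **q.e.d.**

**(2.2).** *The Pfaffian structure* (see [M1], [DP]).

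**(2.2.1).** Choose a reduced divisor $Y$ of large degree on $C$, disjoint from $B$. On $\mathcal A\times\Lambda$ consider the vector bundle $\mathbb V$ with fibre
$$H^0\big(L(\pi^*Y)/L(-\pi^*Y)\big)\oplus\mathbf C^r .$$
It has the nondegenerate quadratic form $\sum_{y\in Y}\mathrm{Res}_y(s\,\sigma s)+\sum z_i^2$. The spaces
$$W_1=H^0(L(\pi^*Y)),\qquad W_2=H^0\big(L/L(-\pi^*Y)\big)\oplus\lambda$$
form Lagrangian subbundles, and $W_1\cap W_2=H^0(L)_\lambda$.

Hence the parity of $h$ is locally constant. It changes when one trivialization is multiplied by $-1$. Let $A\subset\mathcal A$ be the even part, which has degree $2^{r-2}$ over $\mathrm{Nm}^{-1}(K+B)$. Put
$$S=A\times\Lambda,\qquad \dim S=g+r-2\ge6 .$$
All codimensions below are taken in $S$. By (2.1.1), for every $\lambda$ the function $h(\cdot,\lambda)$ vanishes somewhere on each component of $A$.

**(2.2.2).** Put $G=\mathbb V/(W_1+W_2)$, a sheaf on $S$. The complex $W_1\to\mathbb V/W_2$ gives an exact triangle
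$$\mathcal Q[-1]\longrightarrow G[-1]\longrightarrow \mathbf R\rho_*\mathcal L. \tag{1}$$
Here $\rho:\tilde C\times S\to S$ is the projection, and $\mathcal Q$ is the pull-back of the universal quotient bundle $\mathbf C^r/\lambda$ on $\Lambda$.

Near a point $z\in S$ there is a Lagrangian subbundle complementary to both $W_1$ and $W_2$. (If their rank is odd, first add a hyperbolic plane to $\mathbb V$, and its two isotropic lines to $W_1$ and $W_2$ respectively.) Then $W_1$ is the graph of a skew map. After splitting off an invertible block we get $G=\mathrm{coker}\,\Phi$, where $\Phi$ is a skew matrix of size $h(z)$ which vanishes at $z$.

The Pfaffians of these matrices define a divisor $\Xi\subset S$ with support $\{h\ge2\}$. The sheaf $G$ is a maximal Cohen–Macaulay $\mathcal O_\Xi$-module. It is locally free of rank 2 where $h=2$.

Write a local section of $\mathbb V$ as $v=v_1+v_2$, with $v_i$ a meromorphic section of $W_i$. The expression $\langle v_1,w_2\rangle$ modulo $\mathcal O_S$ is a global pairing on $G$, given locally by $\Phi^{-1}$. So it defines a surjection
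$$\beta:\textstyle\bigwedge^2G\longrightarrow\mathcal I(\Xi),$$
where $\mathcal I\subset\mathcal O_\Xi$ is generated by the submaximal Pfaffians. The subscheme $Z$ defined by $\mathcal I$ is the *stable locus*. Its support is $\{h\ge4\}$. Outside $Z$ the map $\beta$ is an isomorphism.

**(2.3) Proposition.** *The variety $A$ is connected and $\Xi$ is ample. A polarized isomorphism $P\cong P'$ induces an isomorphism $(A\times\Lambda,\Xi)\cong(A'\times\Lambda',\Xi')$, compatible with it on the groups of translations.*

**Proof.** By (1), $\mathcal O(2\Xi)$ is numerically the exterior product of the pull-back of $\Theta$ with $\det\mathcal Q$. For $r=2$, $A$ is a torsor under $P$ and $\Xi$ is a theta divisor for the principal polarization $\Theta/2$.

Let $r=4$, so that $\det\mathcal Q=\mathcal O(2)$. On a component $A_0$ of degree $\delta\le4$ we have $\mathcal O(\Xi)=\mathcal H\boxtimes\mathcal O(1)$, where
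$$h^0(\mathcal H)=\delta\,2^g/2^{g+1}=\delta/2 .$$
No $A_0\times\{\lambda\}$ lies in $\Xi$, so the fibres of $\Xi\to\Lambda$ form a pencil in $|\mathcal H|$. Hence $\delta=4$, $A=A_0$, and $\Xi$ is the universal divisor of $|\mathcal H|$.

The four deck transformations of $A$ permute the members of this pencil. They therefore fill the kernel of the polarization $\mathcal H$, which has order 4. This means that $H_1(A,\mathbf Z)$ is the lattice dual to $H_1(P,\mathbf Z)$ with respect to $\Theta/2$. So $(P,\Theta)$ determines $(A,\mathcal H)$ up to translation. **q.e.d.**

**(2.4).** *The exceptional locus.*

The transpose of $d\Phi$ at $(L,\lambda)$ is a Prym–Petri map (compare [W1]). Up to nonzero constants on the two summands, it is
$$\mu:\textstyle\bigwedge^2H^0(L)_\lambda\to H^0(K+\eta)\oplus\bigwedge^2\lambda,\qquad s\wedge t\mapsto(s\,\sigma t-t\,\sigma s,\ s|_R\wedge t|_R).$$
The first component is the transpose of the cup product with $H^1(\mathcal O_{\tilde C})^-$. The second comes from $T_\lambda\Lambda=\bigwedge^2\lambda^*$.

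The *exceptional locus* $E\subset S$ is the closed set where $\mu$ kills a nonzero decomposable bivector.

**(2.4.1) Lemma.** *(a) As sets, $\mathrm{Sing}\,\Xi=Z\cup E$.*

*(b) The set $\{h=k\}\setminus E$ has codimension at least $2k-3$. At a point of $\{h=4\}\setminus E$, the Hessian of a local equation of $\Xi$ has rank at least 5.*

*(c) If $C$ is hyperelliptic, then $\mathrm{codim}\,E\le4$.*

**Proof.** (a) The Pfaffian has multiplicity at least $h/2$. For $h=2$ its differential is given by $\mu$.

(b) The decomposable bivectors form a cone of dimension $2k-3$, so $\mathrm{rk}\,\mu\ge2k-3$ outside $E$. The image of $\mu$ annihilates the tangent space of $\{h=k\}$. For $k=4$, the kernel of $\mu$ is zero or is a line which is non-isotropic for the Pfaffian form. So that form is nondegenerate on the image of $d\Phi$, which has dimension at least 5.

(c) Let $M$ be the $g^1_2$, and consider the curve of divisors $x+y$ on $\tilde C$ with norm in $|M|$. Its tangent lines in $\mathrm{Pic}^2\tilde C$ span $T_0P$, because $(x+y)-(\sigma x+y)=x-\sigma x$. So the sums $F$ of $g-3$ of its points give a $(g-3)$-dimensional family of bundles $L=\pi^*M+R+F$ with norm $K+B$. All the corresponding points $(L,\lambda)\in S$ lie in $E$. They form a set of codimension $p-g+3\le4$. **q.e.d.**

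## 3. Recovering the cover from the stable locus

**(3.1) Lemma.** *Let $z\in Z$, and suppose that the Hessian at $z$ of a local equation $\theta$ of $\Xi$ has rank at least 5. Then, near $z$:*

*(a) the ideal $\mathcal I$ depends only on the pair $(S,\Xi)$;*

*(b) the surjection $\beta$ has a canonical splitting.*

**Proof.** We work in the analytic local ring. Since $\theta$ has multiplicity 2, we have $h(z)=4$. View $\Phi$ as a section of the rank 6 bundle of skew matrices, with the Pfaffian form. After rescaling a basis vector, $\theta=\langle\Phi,\Phi\rangle$.

(a) Choose vector fields $\partial_1,\dots,\partial_5$ on whose span the Hessian is nondegenerate. Then
$$V=\{\partial_1\theta=\dots=\partial_5\theta=0\}$$
is smooth of codimension 5. The sections $\partial_i\Phi$ span a nondegenerate subbundle of rank 5. Let $\nu$ be a unit normal to it, and put $u=\langle\Phi,\nu\rangle$.

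Since $\partial_i\theta=2\langle\Phi,\partial_i\Phi\rangle$, the entries of $\Phi$ generate the ideal $(\partial_1\theta,\dots,\partial_5\theta,u)$. Moreover $u^2=\theta$ on $V$. So $\theta$ determines $u|_V$ up to sign, and hence determines the ideal.

(b) Write $\Phi=\sum y_i\varepsilon_i$ in an orthonormal frame. The module $\bigwedge^2G$ is generated by the $\varepsilon_i$, with relations $\mathfrak{gl}_4\cdot\Phi$. The Lie algebra $\mathfrak{gl}_4$ acts as $\mathfrak{so}_6\oplus\mathbf C$, so the relations are
$$y_i\varepsilon_j-y_j\varepsilon_i\quad\text{and}\quad\textstyle\sum y_i\varepsilon_i .$$
Up to a constant, $\beta(\varepsilon_i)=y_i/\theta$.

If $u|_V\ne0$, the $y_i$ form a regular sequence, and $\beta$ is an isomorphism.

If $u|_V=0$, then $Z=V$ and $\Phi=\sum_{i\le5}(\partial_i\theta)v_i$ for some sections $v_i$. Their values at $z$ span the image of $d\Phi$, so they span a nondegenerate subbundle of rank 5. We can therefore choose the frame with $y_6=0$. Then
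$$\textstyle\bigwedge^2G=\mathcal I(\Xi)\oplus\mathcal O_Z\,\varepsilon_6 .$$
Thus $\ker\beta$ maps isomorphically onto a line subbundle of $\bigwedge^2(G|_Z)$ which is non-isotropic for the wedge product. Restriction to $Z$, followed by orthogonal projection, is a canonical retraction onto $\ker\beta$. **q.e.d.**

For $x\in\tilde C$ put $j(x)=\mathcal L_x^{-1}\in\mathrm{Pic}^0(A)$, where $\mathcal L_x=\mathcal L|_{\{x\}\times A}$. Then $j$ is an Abel–Prym curve with $j(q_i)=0$. Let
$$\Sigma=j(\tilde C)+j(\tilde C)\subset\mathrm{Pic}^0(A).$$

**(3.2) Proposition.** *Suppose that $\mathrm{codim}\,\mathrm{Sing}\,\Xi\ge5$. Then:*

*(a) $H^0(\mathcal I(\Xi)\otimes\alpha)\ne0$ for general $\alpha\in\Sigma$;*

*(b) $\bigwedge^2G$ has projective dimension at most 5 over $\mathcal O_S$;*

*(c) $H^0(\bigwedge^2G\otimes\alpha)=0$ for every $\alpha\in\mathrm{Pic}^0(A)\setminus\Sigma$.*

**Proof.** (a) For $x\notin R$, the inclusion $\mathcal L\subset\mathcal L(x)$ gives a connecting map $\mathcal L_x\to G$. This is a section $e_x$ of $G\otimes j(x)$. The fibre of $G$ at $(L,\lambda)$ is dual to $H^0(L)_\lambda$, and there $e_x$ is evaluation at $\sigma x$. So, for general $x,y$, the section $\beta(e_x\wedge e_y)$ is nonzero at a given point with $h=2$.

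(b) Decompose $G\otimes^{\mathbf L}_{\mathcal O_S}G=T^+\oplus T^-$ under the exchange of the factors. Locally, each summand is a complex of free modules in degrees $-2,-1,0$. Its cohomology lies in degrees $-1$ and $0$, because $G$ has projective dimension one. We have
$$\mathcal H^0(T^+)=\mathrm{Sym}^2G,\qquad \mathcal H^0(T^-)=\textstyle\bigwedge^2G.$$

The divisor $\Xi$ is normal. The sheaf $\mathcal Tor_1(G,G)$ is locally the kernel of a map $G^h\to G^h$, so it is reflexive on $\Xi$. Outside $Z$ it equals $G\otimes G(-\Xi)$, and the exchange acts on it as *minus* the usual one. This is seen from the local resolution $\theta:\mathcal O_S^2\to\mathcal O_S^2$ of $G$.

Hence $\mathcal H^{-1}(T^+)$ agrees with $\bigwedge^2G(-\Xi)=\mathcal O_\Xi$ outside $Z$. By reflexivity it is $\mathcal O_\Xi$ everywhere. We obtain a triangle
$$\mathcal O_\Xi[1]\longrightarrow T^+\longrightarrow \mathrm{Sym}^2G. \tag{2}$$
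It shows that $\mathrm{Sym}^2G$ has projective dimension at most 3. As $\mathrm{codim}\,Z\ge5$, this sheaf has depth at least 2 along $Z$, so it is reflexive on $\Xi$. The same reasoning now gives a triangle
$$\mathrm{Sym}^2G(-\Xi)[1]\longrightarrow T^-\longrightarrow\textstyle\bigwedge^2G, \tag{3}$$
and (b) follows.

(c) By (1), the complex $(T^+\oplus T^-)[-2]$ is an iterated extension of
$$\mathbf R\rho_*\mathcal L\otimes^{\mathbf L}\mathbf R\rho_*\mathcal L,\qquad \mathbf R\rho_*\mathcal L\otimes\mathcal Q[-1]\ \ \text{(twice)},\qquad\mathcal Q\otimes\mathcal Q[-2].$$
We compute their cohomology on $\tilde C^2\times S$, $\tilde C\times S$ and $S$ respectively, pushing forward first along $A$.

After a twist by $\alpha\notin\Sigma$, the restrictions to the fibres $A$ are sums of nontrivial elements of $\mathrm{Pic}^0(A)$. Therefore
$$H^0(T^-\otimes\alpha)=0 .$$
After a further twist by $\mathcal O(-\Xi)$, the restrictions are sums of anti-ample line bundles, which have cohomology only in degree $p$. Since $p\ge5$,
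$$H^2(T^+(-\Xi)\otimes\alpha)=0 .$$
Finally, Kodaira vanishing and $\dim S\ge6$ give
$$H^4(\mathcal O_\Xi(-\Xi)\otimes\alpha)=0 .$$
The last two equalities and (2) give $H^2(\mathrm{Sym}^2G(-\Xi)\otimes\alpha)=0$. Together with the first equality and (3), this proves (c). **q.e.d.**

**(3.3) Theorem.** *Let $\pi$ and $\pi'$ have isomorphic polarized Prym varieties, and identify $(S,\Xi)$ with $(S',\Xi')$ by (2.3). If $\mathrm{codim}\,E\ge5$ and $\mathrm{codim}(Z'\cap E)\ge7$, then $\pi\cong\pi'$.*

*In particular, a cover with $\mathrm{codim}\,E\ge7$ is determined by its Prym variety.*

**Proof.** By (2.4.1), $\mathrm{Sing}\,\Xi$ has codimension at least 5, and neither $C$ nor $C'$ is hyperelliptic. So (3.2) applies to both covers.

Remove from $S$ the set $Z'\cap E$ and the closure of $\{h\ge6\}\setminus E$. We are left with an open set $U$ whose complement has codimension at least 7.

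A point of $Z'\cap U$ is singular on $\Xi$ and lies outside $E$. So it has $h=4$, and its Hessian has rank at least 5. By (3.1)(a), $\mathcal I=\mathcal I'$ near such a point. Hence $\mathcal I\subset\mathcal I'$ on $U$. By (3.1)(b), $\beta'$ splits on $U$.

Let $\alpha\in\Sigma$ be general. The section given by (3.2)(a) now lifts to a nonzero section of $\bigwedge^2G'\otimes\alpha$ over $U$. By (3.2)(b), this sheaf has depth at least $7-5=2$ along $S\setminus U$. So the section extends to $S$, and (3.2)(c) gives $\alpha\in\Sigma'$.

Thus $\Sigma\subset\Sigma'$. By (1.3.1)(b), the curves $j(\tilde C)$ and $j'(\tilde C')$ are translates. By (1.3.1)(a), the covers are isomorphic. **q.e.d.**

## 4. The large components of the exceptional locus

**(4.1).** *Two dimension estimates.*

At a point of $E$ there is a pencil $\langle s,t\rangle\subset H^0(L)_\lambda$ such that $s/t$ is $\sigma$-invariant and some member vanishes on $R$. Let $I$ be the set of indices $i$ for which $q_i$ is not a base point of the pencil. Write $B_I$ and $R_I$ for the corresponding parts of $B$ and $R$. Then
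$$L=\pi^*M+R-R_I+F,\qquad \mathrm{Nm}\,F\in|K-N|,\qquad N=2M-B_I .$$
Here $F$ is effective, $M$ is base point free, $h^0(M)\ge2$ and $h^0(M-B_I)>0$. Put
$$d=\deg M,\qquad n=\deg N=2d-|I|,\qquad c=h^0(M)-h^0(M-B_I).$$

The image of $\pi^*H^0(M)$ in $\mathbf C^I$ has dimension $c$. It is isotropic by the residue theorem. So $2c\le|I|$, and $c=0$ only if $I=\emptyset$. If $c=1$, then $\lambda$ is the unique member of $\Lambda$ which contains this image.

Let $X$ be a component of $E$. Choose an irreducible family of such data which dominates $X$, with constant discrete invariants. Let $\ell$ be the dimension of the family of pairs $(M,F)$, and $w$ that of the family of bundles $M$. Then $\dim X\le\ell$ if $r=2$ or $c=1$, and $\dim X\le\ell+1$ otherwise.

**(4.1.1) Lemma.** *We have $\ell\le g-1-d+c$ and $\ell\le w+h^0(N)+g-2-n$.*

**Proof.** The second bound is $\ell\le w+\dim|K-N|$, rewritten by Riemann–Roch.

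For the first, let $D$ vary in $|M-B_I|$. The canonical divisors $B_I+2D+\mathrm{Nm}\,F$ form a family of dimension $\ell+h^0(M)-c-1$. Along an arc in this family, the derivative of the defining 1-form vanishes on $B_I+D$. So the family has dimension at most $h^0(K-M)-1=g-2-d+h^0(M)$. **q.e.d.**

**(4.2).** From now on $g\ge13$, and we consider the following situations.

(I) $C$ has property (M). If $r=2$, then $B$ is not a fibre of a double cover from $C$ to a curve of genus 2.

(II) $r=4$, $h^0(B)=1$, and $C$ is trigonal.

(III) $r=4$, $h^0(B)=1$, and there is a double cover $\varphi:C\to C_1$ of an elliptic curve.

**(4.2.1) Proposition.** *In these situations $\mathrm{codim}\,E\ge6$. For a component $X$ of codimension 6:*

- *in (I), $M$ is a $g^1_4$, $B_I=B$ and $h^0(N)=2$;*
- *in (II), $M$ is the $g^1_3$ and $|I|\in\{0,2\}$;*
- *in (III), $M=\varphi^*m$, where $m$ varies in $\mathrm{Pic}^2C_1$, and $B_I$ is zero or a fibre of $\varphi$.*

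*For a general $M$ of the family, $F$ runs through a whole component of $\mathrm{Nm}^{-1}|K-N|$. If $I=\emptyset$, then $\lambda$ is arbitrary.*

**Proof.** Let $\dim X\ge g+r-8$. We list the possibilities. In each surviving case, the second bound of (4.1.1) gives $\dim X\le g+r-8$. So that bound is attained, which proves the last two assertions.

*Case 1: $r=4$.* By (4.1.1), either $c\le1$ and $d\le4$, or else $c=2$, $|I|=4$, $d\le6$ and $h^0(M)\ge3$. Moreover
$$h^0(N)\ge n-2-w\ \ \text{if }c=1,\qquad h^0(N)\ge n-3-w\ \ \text{if }c\ne1. \tag{4}$$

In (I) we have $w=0$, and $d=4$ or $d=6$ respectively. If $c\ne1$, then $n=8$ and $h^0(N)\ge5$, against Clifford's theorem. If $c=1$, the bound on the Clifford index forces $n=4$, that is, $M\sim B$. This argument uses only $g\ge7$.

In (II), $M$ is a multiple of the $g^1_3$ by Castelnuovo–Severi. So $w=0$, and $c=2$ is excluded as before. Hence $d=3$. Also $|I|\ne3$, since $h^0(B)=1$. We have $h^0(N)=3$ for $I=\emptyset$, and $h^0(N)=2$ for $|I|=2$.

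In (III), $M=\varphi^*m$ by Castelnuovo–Severi, so $w\le1$. For a bundle of degree $<g-1$ on $C_1$, all sections of its pull-back come from $C_1$. Hence $h^0(N)=d-k$, where $k$ is the number of points of $\varphi(B_I)$. Since $h^0(B)=1$, we have $k\ge|I|-1$. Now (4) excludes $c=2$, and it forces $w=1$ when $c\le1$. Since $h^0(M-B_I)>0$ for varying $m$, we get $k\le1$.

*Case 2: $r=2$.* Here $c\le1$, $d\le5+c$ and $h^0(N)\ge n-4-w$. If $d\le5$, then $w=0$ by (1.2.2). Every possibility then produces a $g^3_8$, except $c=1$, $d=4$. In that case $h^0(N)=2$, because there is no $g^2_6$.

It remains to exclude $c=1$, $d=6$. Here $w\le2$, so $h^0(N)\ge4$. Choose a basis $t_0,t_1$ of $H^0(M)$ with $t_0|_B=0$. Let $H_k\subset H^0(kM)$ consist of the sections $s$ for which $s/t_1^k$ has equal values at $b_1$ and $b_2$. These spaces form a graded ring, and $\dim H_2\ge5$.

The map given by $H_2$ identifies $b_1$ with $b_2$. If it is not birational, it is a triple cover of a rational quartic, or a double cover of a sextic of arithmetic genus at most 2. Both are excluded by (I).

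So a general $D\in|M|$ is mapped to six distinct points, which span at least a plane. No five of them are collinear, since the monodromy is transitive. They therefore impose at least 5 conditions on quadrics and 6 on cubics. Thus the successive differences $\dim H_k-\dim H_{k-1}$ are at least $1,3,3,5,5,6,6,\dots$. For large $k$ we get
$$6k-g=\dim H_k\ge6k-12,$$
against $g\ge13$. **q.e.d.**

**(4.2.2) Lemma.** *In (II), $h^0(2M+D)=3$ for every effective divisor $D$ of degree at most 4 which contains no divisor of the trigonal pencil $|M|$.*

**Proof.** A section outside $\mathrm{Sym}^2H^0(M)$ cannot come from $\mathbf P^1$. Together with $\mathrm{Sym}^2H^0(M)$, it would map $C$ birationally onto a curve of degree $e\le10$ on a quadric cone. On the resolution $\mathbf F_2$ this curve meets the fibres three times, so its arithmetic genus is $2e-8\le12$. **q.e.d.**

**(4.2.3) Lemma.** *For a component as in (4.2.1), the system $|K-N|$ is base point free. It is birational in (I) and (II). In (III) it is the pull-back of a very ample system on $C_1$.*

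**Proof.** In (III), $K-N$ is the pull-back of a bundle of degree $g-5$ or $g-4$.

In (II), $N$ is $2M$ or $M+z$ for a point $z$. By (4.2.2), $h^0(N+x+y)=h^0(N)$, unless $N=M+z$ and $z+x+y\in|M|$. This gives the assertion.

In (I) with $r=4$, the system is very ample, because there is no $g^2_6$.

Consider (I) with $r=2$. A base point $x$ would make $|N+x|$ a birational $g^2_7$. The pencil $|M|$ would be cut out by the lines through a triple point of the plane septic, so $g\le12$. Hence $|K-N|$ is base point free, of degree $2g-8$ and dimension $g-6$.

If it is not birational, it has degree 2 onto a curve of degree $g-4$, whose genus is at most 2. By (M) we get a double cover $\psi$ of a curve of genus 2. The bundles $K$ and $K-N$ are pull-backs by $\psi$, and so is $M$ by Castelnuovo–Severi. Therefore $\mathcal O(B)=2M-N$ is the pull-back of a bundle of degree one. All its sections are pulled back, so $B$ is a fibre of $\psi$. This is excluded. **q.e.d.**

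## 5. Translates of an exceptional component

**(5.0).** Let $X$ be a component of codimension 6 as in (4.2.1), and let $(L,\lambda)$ be a general point of it. Then $\mathrm{Nm}\,F$ is reduced and disjoint from $B$. For a subset $J$ of $F$, let $F_J$ be obtained from $F$ by conjugating the points of $J$. Let
$$L_J=\pi^*M+R-R_I+F_J$$
be the corresponding iterated elementary transform of $L$.

**(5.1) Lemma.** *If $|J|$ is even, then $(L_J,\lambda)\in X$.*

**Proof.** Let $f$ vary among the sections of $K-N$ whose divisor is reduced and disjoint from $B$. The monodromy group $\Pi$ of $\pi^{-1}(\mathrm{div}\,f)$ is a group of signed permutations.

A framing amounts to a choice of square roots of the values $f(b_i)$. So it is unchanged along a commutator of loops. The space $\lambda$ is either determined by these roots, or can be kept constant. It is therefore enough to show that $[\Pi,\Pi]$ contains all even sign changes.

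In (I) and (II) the system is birational. As in the uniform position lemma [ACGH, III.1], the irreducibility of $\tilde C\times\tilde C$ makes $\Pi$ transitive on the pairs $(x,y)$ with $\pi(x)\ne\pi(y)$. A simply tangent hyperplane gives an element $(x\ y)(\sigma x\ \sigma y)$. So $\Pi$ contains all such elements. They generate a Weyl group of type $D$, whose commutator subgroup contains the even sign changes.

In (III), $\Pi$ is transitive and permutes the fibres of $\varphi\pi$. The local monodromy of $\tilde C\to C_1$ at any point occurs in $\Pi$, acting on a single fibre. A branch point of $\varphi$ outside $\varphi(B)$ gives $(x\ y)(\sigma x\ \sigma y)$. Since $h^0(B)=1$, some point of $C_1$ lies under exactly one point of $B$. It gives a single sign change or a 4-cycle. After conjugation into the same fibre, these two elements generate a group which contains a single sign change. By transitivity, all single sign changes lie in $\Pi$ and are conjugate there. So the product of any two is a commutator. **q.e.d.**

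**(5.2) Proposition.** *Let $\pi'$ have the same polarized Prym variety as $\pi$, and suppose that $X\subset Z'$. Put $\gamma'(x)=x-\sigma'x\in P'=P$. Then the bundle*
$$\pi^*M+R-R_I+\gamma'(x)+\gamma'(y)$$
*on $\tilde C$ is effective for all $x,y\in\tilde C'$.*

**Proof.** We may take $x,y$ general. Two elementary transforms for $\pi'$ define a translation $\xi$ of $A'=A$, lying over $\gamma'(x)+\gamma'(y)$. It lowers $h'$ by at most 2, so $Z'+\xi\subset\Xi$. By (5.1),
$$h(L_J+\xi,\lambda)>0\quad\text{for all }J\text{ of even size}. \tag{5}$$

Suppose that the bundle in the statement has no sections. Then, for any $J$, a nonzero section of $L_J+\xi$ is nonzero at some point of $F_J$. By (2.1.1), as long as $h>0$ we can lower $h$ by one by conjugating one point of $F_J$.

Start from $J=\emptyset$, where $h$ is even. We reach $h=0$ after an even number of steps, so with $|J|$ even. This contradicts (5). **q.e.d.**

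## 6. The fibres of the Prym map

**(6.1) Theorem** (the Torelli theorem for two or four branch points). *Let $r\in\{2,4\}$ and $g\ge13$. Suppose that $C$ is not hyperelliptic, and that there is no divisor $D\ge B$ of degree 4 with $h^0(D)\ge2$. Then every double cover with the same $g,r$ and the same polarized Prym variety is isomorphic to $\pi$.*

*If $r=4$ and $C$ is neither trigonal nor bielliptic, it suffices that $g\ge7$.*

**(6.2) Theorem.** *Let $r\in\{2,4\}$ and $g\ge13$. Suppose that $C$ is not hyperelliptic, trigonal or bielliptic, and that $B$ lies in a divisor of a $g^1_4$. If $r=2$, suppose also that $B$ is not a fibre of a double cover of a curve of genus 2.*

*Then every other point in the fibre of $\mathcal P_{g,r}$ through $\pi$ is a tetragonal transform of $\pi$. The fibre has at most three points.*

**Proof** of both theorems. The last sentence of (6.1) follows from (3.3) and Case 1 of the proof of (4.2.1). So let $g\ge13$.

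For $r=2$, the divisor $B$ lies in a divisor of a $g^1_4$ whenever $C$ is trigonal or bielliptic, or $B$ is a fibre over a curve of genus 2. Hence, in both theorems, we are in one of the situations (I), (II), (III).

Let $\pi'\not\cong\pi$ have the same polarized Prym variety. By (2.4.1) and (4.2.1), $C'$ is not hyperelliptic. By (3.3) and (4.2.1), $Z'$ contains a component $X$ of $E$ of codimension 6. So (5.2) applies.

*Situation (I).* The existence of $X$ means that $B$ lies in a divisor of the unique tetragonal pencil $|M|$. This proves (6.1) in this situation.

For (6.2), note that $h^0(2M)=3$ by (1.2.2). So an effective divisor with norm in $|2M|$ is a sum of two points of the curve $\Gamma$ of (1.4). By (5.2) and (1.3.1)(b), $\gamma'(\tilde C')$ is a translate of the image in $\mathrm{Pic}^4\tilde C$ of a component $\Gamma_1$ of $\Gamma$.

The map from $\Gamma_1$ to its image is birational. Otherwise $\tilde C$ would have infinitely many $g^1_4$'s, so it would be hyperelliptic, trigonal or bielliptic. Then $C$ would also be of one of these types, since a bielliptic involution of $\tilde C$ is unique and commutes with $\sigma$. Hence $\tilde C'$ is the normalization of $\Gamma_1$.

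If $\sigma\Gamma_1\ne\Gamma_1$, these two components contribute $2g(\tilde C')>2p$ to the anti-invariant cohomology of their half. This contradicts (1.4). So $\sigma$ acts on $\Gamma_1$. On its image it acts by $D\mapsto\pi^*M-D$, which preserves the Gauss map. By (1.3.1)(a), this involution is $\sigma'$. Thus $\pi'$ is a tetragonal transform of $\pi$.

The component $\Gamma_1$ carries all the anti-invariant $H^1$ of its half. So each half gives at most one cover $\pi'$. This proves (6.2).

*Situation (II).* By (4.2.2), $B-B_I$ is the fixed part of $|2M+B-B_I|$. So the divisors given by (5.2) have the form $R-R_I+D_1+D_2$, with $D_1,D_2$ on the curve
$$\Gamma=\{D\in\tilde C^{(3)}:\mathrm{Nm}\,D\in|M|\}.$$
By (1.3.1)(b), $\gamma'(\tilde C')$ is a translate of a component of the image of $\Gamma$ in $\mathrm{Pic}^3\tilde C$.

The curve $\tilde C$ has no $g^1_3$. Indeed, such a pencil would be unique, hence given by an anti-invariant function. This function has odd order at each $q_i$. So its divisor of zeros or of poles consists of three of the $q_i$. Taking norms gives $h^0(B)\ge2$, which is excluded.

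Thus $\Gamma$ embeds in $\mathrm{Pic}^3\tilde C$. The birational map $\gamma'$ sends all four ramification points of $\pi'$ to 0. So $\Gamma$ has at least four branches at some point $D$.

The map $\Gamma\to|M|$ has eight sheets. The branches at $D$ are the cycles of the local monodromy on the sheets which tend to $D$. If $\mathrm{Nm}\,D$ avoids $B$, at most three sheets tend to $D$. So $\mathrm{Nm}\,D$ meets $B$, and the monodromy fixes no sheet. Then all eight sheets tend to $D$, and the monodromy has order 2.

The first fact shows that $\mathrm{Nm}\,D$ is supported on $B$. The second shows that it is reduced, since a point of $B$ of multiplicity $k$ gives a $2k$-cycle on the sheets of $\tilde C$. So $\mathrm{Nm}\,D\le B$, against $h^0(B)=1$.

*Situation (III).* Let $\Gamma$ be the normalization of the curve of divisors $D\in\tilde C^{(2)}$ whose norm is a fibre of $\varphi$. Let $e:\Gamma\to C_1$ be its natural map, of degree 4. By the proof of (5.1), the monodromy of $\tilde C\to C_1$ is dihedral of order 8. So $\Gamma$ is irreducible. The quotient $C_0=\Gamma/\sigma$ is a double cover of $C_1$ branched only over $\varphi(B)$. Its genus $g_0$ is at most 3.

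Define $a:\Gamma\to P$ by $a(D)=D-\sigma D$. Its image generates $P$, since
$$a(x+y)+a(x+\sigma y)=2(x-\sigma x).$$
As in (1.4), the anti-invariant local systems of $\Gamma$ and $\tilde C$ over $C_1$ are both given by the reflection representation. So the anti-invariant part of $H^1(\Gamma)$ has dimension $2p$, and $a$ is an Abel–Prym curve of $\Gamma\to C_0$.

Its Gauss map is therefore given by a complete system $|K_{C_0}+\eta_0|$, with $\deg\eta_0=p+1-g_0\ge12$. Every effective divisor of degree at most 10 imposes independent conditions on this system. Consequently:

$(*)$ For at most five points $u_i\in\Gamma$, unramified over $C_0$ and with distinct images there, the vectors $\dot a(u_i),\ddot a(u_i)$ are independent.

The system $|2\varphi^*m+B-B_I|$ is the pull-back of a system of degree $k\in\{4,5\}$ on $C_1$, plus fixed points of $B$. Apply $1-\sigma$ and the norm to the divisors given by (5.2). Near a general point $(x,y,m)$ we obtain holomorphic functions $u_i(x,y,m)\in\Gamma$ with
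$$2\gamma'(x)+2\gamma'(y)=\sum_{i=1}^k a(u_i),\qquad \sum_{i=1}^k e(u_i)\sim 2m+\text{const}.$$

In the first sum, cancel the pairs $u_j=\sigma u_i$, set aside the constant terms, and collect equal terms. Then $(*)$ applies to the terms which remain. Differentiation in $m$ shows that they do not depend on $m$. By the second equation, some pair has been cancelled. So at most three terms remain.

Applying $\partial_x\partial_y$ and $(*)$, we see that each remaining term depends on only one of $x,y$. Both variables occur, so one of them, say $x$, occurs in a single term. Then
$$2\gamma'(x)=n_0\,a(u(x))+\text{const}$$
for a positive integer $n_0$. Thus $\gamma'$ and $a$ have the same Gauss image. This is impossible, since the first image has genus $g$ by (1.3.1)(a), and the second has genus at most 3.

Both theorems are proved. **q.e.d.**

**(6.3). Remarks.**

**(i).** The hyperelliptic hypothesis in (6.1) cannot be dropped, by [NO2, Theorem 1.2]. For $r=4$ the hypothesis on $B$ cannot be dropped, and the bound three in (6.2) is attained, by [NR, §9].

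**(ii).** For $g\le12$ we obtain only the criterion (3.3) and the last sentence of (6.1). For $g\ge13$ we do not describe the fibres through covers of hyperelliptic curves, or through the covers with $B$ in a divisor of a $g^1_4$ which are excluded in (6.2).

**(iii).** Izadi and Lange [IL] state, for étale covers, that the tetragonal construction over a base curve $C_b$ of positive genus also preserves the polarized Prym variety. Theorem 6.1 leaves no room for a ramified version of this, and the reason can be seen directly.

Their isomorphism is half of the isogeny induced by the incidence correspondence. The fact that this isogeny multiplies the polarization by 4 does not imply that it kills the points of order 2. In our setting, let $\epsilon\in JC[2]$. The correspondence sends $\pi^*\epsilon\in P[2]$ to the pull-back of $\mathrm{Nm}_{C/C_b}(\epsilon)$. This is nonzero for suitable $\epsilon$, if the covers of $C_b$ involved do not factor through nontrivial étale covers. The isogeny then cannot be halved.
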